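# A short proof of the birational invariance of the BCOV invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Zhang proved that birational projective Calabi–Yau varieties, smooth or with canonical singularities, have the same BCOV invariant. Their proof rests on Zhang's blow-up formula, which combines four deep theorems on analytic torsion. We give a short, complete proof that uses only one of the four, the Bismut–Lebeau formula. We use it only for Koszul complexes and never evaluate its integrals.

## 1. Introduction

The BCOV invariant originates in [BCOV]. It was constructed for threefolds in [FLY] and in all dimensions in [EFM]. Write $\tau(X)$ for its logarithm, normalized as in [FZ]; the definition is recalled in §5. Its birational invariance was conjectured by Yoshikawa and in [FLY, EFM]. Maillot–Rössler [MR] proved a weak arithmetic form for threefolds, and Zhang [Z1] treated Atiyah flops. Fu and Zhang settled the conjecture.

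**Theorem 1** ([FZ, Theorems A and B]). *Let $X$ and $X'$ be birational projective Calabi–Yau manifolds. More generally, let them be birational normal projective varieties with canonical singularities and $K\sim_{\mathbb Q}0$. Then $\tau(X)=\tau(X')$.*

The only earlier proof I know occupies the two papers [Z2] and [FZ]. Beyond the basic theory of Quillen metrics, it uses:

1. the immersion formula of Bismut–Lebeau [BL];
2. the submersion formula of Berthomieu–Bismut [BB];
3. Bismut's blow-up formula for Quillen metrics [B1];
4. Bismut's comparison of holomorphic and de Rham torsion forms [B2].

**What is new.** We remove items 2, 3 and 4, and with them all higher analytic torsion forms. Two comparisons take their place.

* **A projective bundle is compared with a product** (Lemma 3). Symmetry of the Grassmannian leaves one unknown constant, and the Segre embedding shows that it is zero.
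* **Two degenerations that coincide near their singular locus are compared** (Lemma 4). Their singular terms cancel without being computed.

No result of [Z2] or [FZ] is assumed. The proof also covers crepant birational Calabi–Yau varieties with klt singularities.

**What is borrowed.** The invariant of pairs, needed even to define $\tau$ for singular varieties, is Zhang's. So is the plan of reducing to projective bundles by deformation to the normal cone. The normalization and the induction in §5 follow [FZ]. Like [FZ], we use weak factorization and Batyrev's theorems on Betti numbers. Applying [BL] to the fibres of a degeneration is an idea of [B1, §5] and [Y]. Factoring a projection through a product is the usual Riemann–Roch device, as in [GS].

## 2. Quillen metrics and the BCOV torsion

Compact manifolds are projective, and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. For a Hermitian holomorphic bundle $F$ on a compact Kähler manifold $Z$, the line
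$$\lambda(Z,F)=\bigotimes_q(\det H^q(Z,F))^{(-1)^q}$$
carries its Quillen metric. Canonical isomorphisms of such lines [KM] are taken up to sign. For an isomorphism $\phi$ of normed lines, put $\ell(\phi)=\log\|\phi\|^2$.

Characteristic classes are represented by Chern–Weil forms, and $e$ is the top Chern form. A tilde denotes the Bott–Chern form of a short exact sequence, signed so that its $dd^c$ is the form of the middle term minus that of the direct sum of the ends. We use the standard transgression representatives. They depend locally and continuously on the data, commute with pull-back, and vanish for orthogonal holomorphic direct sums.

We use four published facts.

**(Q1) Curvature** [BGS1]. Let the metrics on $Z$ (always Kähler) and on $F$ depend smoothly on a complex parameter. Then the Quillen metric is smooth, with first Chern form $\big[\int_Z\operatorname{Td}(Z)\operatorname{ch}(F)\big]^{(1,1)}$.

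**(Q2) Exact sequences** [BGS1]. The isomorphism of lines given by an exact sequence of Hermitian bundles has $\ell=\pm\int_Z\operatorname{Td}(Z)\,\widetilde{\operatorname{ch}}$.

**(Q3) Products** [RS]. For product metrics, the Künneth isomorphism
$$\lambda(Y\times Z,F\boxtimes G)\cong\lambda(Y,F)^{\chi(G)}\otimes\lambda(Z,G)^{\chi(F)}$$
is an isometry.

**(Q4) Zero loci** ([BL, Theorem 0.1], [BGS2, Theorems 3.15 and 3.17]). Let $Z\subset M$ be the zero locus of a transverse section $s$ of a Hermitian bundle $N$, and give $Z$ the induced Kähler metric. The Koszul isomorphism $\lambda(Z,F)\to\bigotimes_j\lambda(M,F\otimes\Lambda^jN^*)^{(-1)^j}$ has
$$\ell=\int_M\frac{\operatorname{Td}(M)\operatorname{ch}(F)}{\operatorname{Td}(N)}\,g(N,s)+\int_Z\Big(\operatorname{Td}(Z)R(N)-\frac{\widetilde{\operatorname{Td}}(TZ,TM,N)}{\operatorname{Td}(N)}\Big)\operatorname{ch}(F).$$
Here $R$ is a universal characteristic class and $g(N,s)$ is the Euler–Green current. This current is locally integrable, commutes with transverse pull-back, and satisfies $dd^cg=\delta_Z-e(N)$. In rank one it equals $\log|s|^2$.

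In [BL], $ds$ is assumed to identify the normal bundle isometrically with $N|_Z$. This restriction can be dropped: over a $\mathbb P^1$ of metrics on $N$, both sides have the same $dd^c$ by (Q1), so their difference is constant.

For a bundle $T$ of rank $m$ with Chern roots $x_i$, differentiating $y^q\prod_i x_i\frac{1-ye^{-x_i}}{1-e^{-x_i}}$ at $y=1$ gives
$$\operatorname{Td}(T)\sum_p(-1)^p(p+q)\operatorname{ch}(\Lambda^pT^*)=-c_{m-1}+\Big(q+\frac m2\Big)c_m-\frac{c_1c_m}{12}+\text{higher degrees}.\tag{1}$$

### The torsion

Let $\dim Z=n$. As in [FZ], $L^2$ products include the factor $(2\pi)^{-n}$, and the lattice in $H^k(Z,\mathbb R)$ is $(2\pi)^{k/2}H^k(Z,\mathbb Z)/\text{torsion}$. Put
$$\lambda(Z)=\bigotimes_p\lambda(Z,\Omega^p)^{(-1)^pp}.$$

Give each $H^k(Z,\mathbb R)$ a Euclidean metric for which the Hodge decomposition is orthogonal and the lattice has covolume one. This induces the *Betti norm* $\|\cdot\|_B$ on $\lambda(Z)$ (compare [EFM]). It is independent of the choice. Indeed, another choice changes the log norm on $\det H^{p,q}$ by numbers $v_{pq}=v_{qp}$ with $\sum_{p+q=k}v_{pq}=0$, and then $\sum_{p+q=k}p\,v_{pq}=0$.

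The *BCOV torsion* of a Kähler form $\omega$, written $\tau_{\rm BCOV}$ in [FZ], compares the Quillen and Betti norms on $\lambda(Z)$:
$$t(Z,\omega)=\log\big(\|\cdot\|_Q^2/\|\cdot\|_B^2\big).$$

**Lemma 2.** *For product metrics, $t(Y\times Z)=\chi(Z)\,t(Y)+\chi(Y)\,t(Z)$.*

*Proof.* Put $\eta(Z)=\bigotimes_p\lambda(Z,\Omega^p)^{(-1)^p}$. Künneth identifies $\lambda(Y\times Z)$ with $\lambda(Y)^{\chi(Z)}\otimes\lambda(Z)^{\chi(Y)}$ times powers of $\eta(Y)$ and $\eta(Z)$. It preserves both norms, so it suffices to show that the two norms agree on $\eta$.

The analytic torsions in $\eta$ cancel, because $\partial$ is exact on each nonzero eigenspace of the Kähler Laplacian. The $L^2$ covolumes of $H^k$ and $H^{2n-k}$ are reciprocal by Poincaré duality, so they cancel too. ∎

## 3. Two comparisons

### Projective bundles

Let $V\subset\mathcal O_Y^{\nu+1}$ be a subbundle of rank $r+1$, and let $\pi:W=\mathbb P(V)\to Y$ be its bundle of lines. Give $Y\times\mathbb P^\nu$ and its submanifolds the Kähler form
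$$\omega_\varepsilon=\varepsilon^{-1}\omega_Y+\omega_{FS}.$$

Choose a smooth splitting $TW=T_\pi\oplus\pi^*TY$ and rescale the second summand by $\sqrt\varepsilon$. The off-diagonal terms of the metric and of $\bar\partial$ are then $O(\sqrt\varepsilon)$. This gives the following principle.

**(S)** As $\varepsilon\to0$, the Hermitian holomorphic bundle $TW$ converges smoothly to the orthogonal direct sum $T_\pi\oplus\pi^*TY$. Maps preserving vertical subbundles converge to their associated graded maps. Chern forms and Bott–Chern forms converge accordingly.

**Lemma 3.** *As $\varepsilon\to0$,*
$$t(W,\omega_\varepsilon)=\chi(\mathbb P^r)\,t(Y,\varepsilon^{-1}\omega_Y)+\chi(Y)\,t(\mathbb P^r,\omega_{FS})+o(1).$$

*Proof.* Enlarge $\nu$ so that $\nu\ge2r+1$. Let $\varphi:Y\to G$ be the classifying map to the Grassmannian. Put $Q=\mathcal O^{\nu+1}/V$ and $h=c_1(\mathcal O(1))$.

Let $F=\Omega_Y^p$, with the metric induced by $\varepsilon^{-1}\omega_Y$. Its Chern forms do not depend on $\varepsilon$. Call an isomorphism of Quillen lines *universal* if its $\ell$ tends to
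$$\int_Y\operatorname{Td}(Y)\operatorname{ch}(F)\,\varphi^*\vartheta,$$
where $\vartheta$ is a $U(\nu+1)$-invariant form on $G$ that is independent of $Y$, $\varphi$ and $p$.

We claim that for $0\le q\le r$, multiplication by $h^q$ gives a universal isomorphism
$$\lambda(Y,F)^{(-1)^q}\cong\lambda(W,F\otimes\Omega^q_\pi).\tag{2}$$

To see this, first apply (Q2) to the Euler resolution, tensored with $F$:
$$0\to\Omega_\pi^q\to\Lambda^qV^*(-q)\to\dots\to V^*(-1)\to\mathcal O_W\to0.$$
Next, $W$ is the zero locus of a transverse section of $Q\boxtimes\mathcal O(1)$ on $Y\times\mathbb P^\nu$. Apply (Q4) to each $F\otimes\Lambda^iV^*(-i)$.

Both steps are universal. By (S), each limiting integrand is, modulo $\partial$- and $\bar\partial$-exact terms, $\operatorname{Td}(Y)\operatorname{ch}(F)$ times the pull-back of an invariant current on $G\times\mathbb P^\nu$. Integrating that current over $\mathbb P^\nu$ gives $\vartheta$.

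We are left with the determinant lines of the bundles
$$(F\otimes\Lambda^iV^*\otimes\Lambda^jQ^*)\boxtimes\mathcal O(-i-j),\qquad 0\le i\le r,\quad 0\le j\le\nu-r.$$
Since $i+j\le\nu$, the second factor is acyclic unless $i=j=0$. So these lines are canonically $\mathbb C$, except for one which is $\lambda(Y,F)$. By (Q3), each of these identifications has $\ell$ equal to a constant times $\chi(Y,F\otimes\Lambda^iV^*\otimes\Lambda^jQ^*)$. This is universal by Hirzebruch–Riemann–Roch.

The composite of the three steps is induced by cup product with the class of the Euler resolution in $H^q(W,\Omega_\pi^q)$. That class is a fixed nonzero multiple of $h^q$, and the multiple changes $\ell$ by a constant times $\chi(F)$. This proves the claim.

Now filter $\Omega^k_W$ with graded pieces $\pi^*\Omega_Y^p\otimes\Omega_\pi^q$, where $p+q=k$. By (Q2) and (S), the resulting isomorphism of lines has $\ell\to0$. Combined with (2), it is the determinant of the Leray–Hirsch decomposition.

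Do the same for $Y\times\mathbb P^r$, which corresponds to a constant map $\varphi_0$. Leray–Hirsch identifies the integral Hodge structures of $W$ and $Y\times\mathbb P^r$, hence their Betti norms. Therefore, for certain invariant forms $\vartheta_q$,
$$t(W,\omega_\varepsilon)-t(Y\times\mathbb P^r,\omega_\varepsilon)\longrightarrow\sum_{p,q}(-1)^{p+q}(p+q)\int_Y\operatorname{Td}(Y)\operatorname{ch}(\Omega_Y^p)\,(\varphi^*\vartheta_q-\varphi_0^*\vartheta_q).$$

The degree-zero parts of the $\vartheta_q$ cancel. By (1), only their $(1,1)$-parts can then contribute. An invariant $(1,1)$-form on $G$ is a multiple of the first Chern form of the tautological bundle. So the limit is
$$b\int_Yc_{\dim Y-1}(Y)\,c_1(V),$$
where $b$ depends only on $r$ and $\nu$.

To find $b$, take $Y=\mathbb P^1$, $\omega_Y=\omega_{FS}$, and
$$V=\mathcal O(-1)\otimes\mathbb C^{r+1}\subset\mathcal O^2\otimes\mathbb C^{r+1}.$$
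By the Segre embedding, $W$ is the metric product of $(\mathbb P^1,(\varepsilon^{-1}+1)\omega_{FS})$ and $\mathbb P^r$. Scaling a metric scales its eigenvalues and $L^2$ norms by powers, so $t(\mathbb P^1,c\,\omega_{FS})$ is affine in $\log c$. By Lemma 2, the difference above is a constant times $\log(1+\varepsilon)$, which tends to zero. Since $\deg V\ne0$, we get $b=0$. Lemma 2 now gives the statement. ∎

### Deformation to the normal cone

Let $Y\subset Z$ be a closed submanifold of positive codimension, possibly empty. Put
$$\mathcal Z=\operatorname{Bl}_{Y\times0}(Z\times\mathbb P^1).$$
Its fibre over $0$ is $P+B$, where $P=\mathbb P(N_{Y/Z}\oplus\mathcal O)$ and $B$ is the strict transform of $Z\times0$. The strict transform $\mathcal Y$ of $Y\times\mathbb P^1$ is disjoint from $B$.

Let $f:\mathcal Z'\to\mathcal Z$ be the blow-up of $\mathcal Y$. For $u\in\mathbb C^*$ let $Z_u\cong Z$ be the fibre over $u$, and put $Z_0=P$. Then $Z'_u=f^{-1}(Z_u)$ is the blow-up of $Z_u$ along $Y$. Its exceptional divisor $E=\mathbb P(N_{Y/Z})$ does not depend on $u$.

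Choose Kähler forms on $\mathcal Z$ and $\mathcal Z'$ that agree near $B$. The usual Kähler form on a blow-up has this property.

**Lemma 4.** *For the induced metrics, $t(Z_u')-t(Z_u)$ is continuous at $u=0$.*

*Proof.* Take a smooth function $\psi$ on $\mathcal Z$ that vanishes near $B$, with $1-\psi$ supported in a neighbourhood of $B$ on which $f$ is an isometric isomorphism. We use one observation repeatedly.

**(C)** Suppose an integral upstairs and an integral downstairs have the same integrand on that neighbourhood. Then their difference is unchanged when both integrands are multiplied by $\psi$. On the support of $\psi$, both families are submersions over $\mathbb P^1$.

*Relative lines.* Consider bundles $F$ on $\mathcal Z$ and $F'$ on $\mathcal Z'$, with a map $f^*F\to F'$ that is invertible away from $\mathcal Y$. For $S=\mathcal Z$ or $Z_u$, put
$$\mu(S,F)=\lambda(f^{-1}S,F')\otimes\lambda(S,F)^{-1}.$$
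This is the determinant of cohomology of the derived restriction to $S$ of the cone of $F\to Rf_*F'$. The cone is supported on $\mathcal Y$. Hence $\mu$, and the isomorphisms induced on it by exact sequences, depend only on the data near $\mathcal Y$.

In particular, the $\mu(Z_u,F)$ form a holomorphic line bundle over $\mathbb C$, including $u=0$. Using relative forms near $\mathcal Y$, so do the lines
$$\mu_u^p=\lambda(Z'_u,\Omega^p_{Z_u'})\otimes\lambda(Z_u,\Omega^p_{Z_u})^{-1}.$$

Metrize $\mathcal O(P)$ and $\mathcal O(B)$, with canonical sections $s_P$ and $s_B$, so that $|s_B|=1$ near the support of $\psi$. Use the pulled-back metrics upstairs. The fibres of $\mathcal Z$ are cut out by sections $s_u$ of $L=\mathcal O(P+B)$, holomorphic in $u$, with $s_0=s_Ps_B$.

*Step 1: the Quillen metric on $\mu(Z_u,F)$ is continuous when $F=\Omega^i_{\mathcal Z}(-kP)$ and $F'=\Omega^i_{\mathcal Z'}(-kf^*P)$.*

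For $u\neq0$, the Koszul isomorphisms of $s_u$ give
$$\mu(Z_u,F)\cong\mu(\mathcal Z,F)\otimes\mu(\mathcal Z,F\otimes L^{-1})^{-1}.\tag{3}$$
For $u=0$, those of $s_P$ give the same with $F(-P)$ in place of $F\otimes L^{-1}$.

Multiplication by $s_B$ identifies $\mu(\mathcal Z,F\otimes L^{-1})$ with $\mu(\mathcal Z,F(-P))$. This is an isometry: apply (Q4) to $B$ upstairs and downstairs, and note that every term vanishes after multiplication by $\psi$. Since $s_0=s_Ps_B$, this identification makes (3) a holomorphic trivialization over all of $\mathbb C$.

Compute $\ell$ of (3) by (Q4) and insert $\psi$. On the support of $\psi$, the pair $(\mathcal O(P),s_P)$ is isometric to $(L,s_0)$, so the same expression holds for all $u$. It consists of integrals of smooth forms along the fibres of a submersion, and integrals of fixed smooth forms against $\log|s_u|^2$. Both are continuous in $u$.

*Step 2: the Quillen metric on $\mu_u^p$ is continuous.*

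The equation $s_u/s_B$ identifies the conormal bundle of $Z_u$ with $\mathcal O(-P)|_{Z_u}$ for every $u$. So on $Z_u$ we have exact sequences
$$0\to\mathcal O(-pP)\to\dots\to\Omega_{\mathcal Z}^{p-1}(-P)\to\Omega^p_{\mathcal Z}\to\Omega^p_{Z_u}\to0,$$
and compatible ones on $Z'_u$. Away from $B$ they vary holomorphically with $u$. They therefore identify $\mu_u^p$ holomorphically with an alternating product of the lines of Step 1. By (Q2) and (C), this identification has continuous norm.

*Step 3: the Betti norm is continuous.*

By the cohomology of a blow-up, restriction gives isomorphisms of integral Hodge structures
$$H^k(Z'_u)/H^k(Z_u)\cong H^k(E)/H^k(Y),$$
and both subgroups are direct summands. The induced isomorphism
$$\lambda(Z_u')\otimes\lambda(Z_u)^{-1}\cong\lambda(E)\otimes\lambda(Y)^{-1}$$
thus preserves Betti norms. It is holomorphic in $u$, because it comes from restricting relative forms to $Y\times\mathbb C$ and $E\times\mathbb C$.

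Steps 2 and 3 together prove the lemma. ∎

## 4. Pairs

A *form* on $X$ is a formal root $\gamma=\sigma^{1/d}$ of a nonzero rational section $\sigma$ of $K_X^d$, with $d\geq1$. Only its absolute value and its $\mathbb Q$-divisor will matter. We call $(X,\gamma)$ a *pair* if $\operatorname{div}\gamma=\sum a_jD_j$ has simple normal crossing (snc) support and no $a_j$ equals $-1$. Put
$$D_J=\bigcap_{j\in J}D_j,\qquad w_J=\prod_{j\in J}\frac{-a_j}{a_j+1},$$
with $D_\emptyset=X$.

Fix a Kähler form $\omega$. For $j\in J$, let $\tilde e_{J,j}$ be the Bott–Chern form for $e$ of
$$0\to TD_J\to TD_{J\setminus j}|_{D_J}\to L_{J,j}\to0,$$
with the induced metrics. The leading coefficient of $\gamma$ along $D_J$ is a multivalued section $\gamma_J$ of $K_{D_J}\otimes\bigotimes_{j\in J}L_{J,j}^{-a_j-1}$. Its divisor is $\sum_{j\notin J}a_jD_{J\cup j}$. Zhang's invariant is $\tau(X,\gamma)=\sum_Jw_J\theta_J$, where
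$$\theta_J=t(D_J,\omega)-\frac1{12}\int_{D_J}\Big(e(TD_J)\log|\gamma_J|^2+\sum_{j\in J}(a_j+1)\,\tilde e_{J,j}\Big).\tag{4}$$
Components with $a_j=0$ may be added or omitted without changing it.

For $\dim Z=n$, put
$$\chi'(Z)=n\chi(Z),\qquad\chi''(Z)=\sum_k(-1)^k(k-n)^2b_k(Z)-n\chi(Z).$$
Let $\hat t=t+\alpha\chi'+\beta\chi''$, with constants $\alpha,\beta$ to be fixed in §5. Define $\hat\theta_J$ and $\hat\tau$ by using $\hat t$ in (4).

Lemma 3 also holds for $\hat t$, by Leray–Hirsch and the identity $\sum(-1)^k(k-n)b_k=0$. So does Lemma 4, because $b_k(Z'_u)-b_k(Z_u)$ is constant.

**Lemma 5.** *The numbers $\tau(X,\gamma)$ and $\hat\tau(X,\gamma)$ do not depend on $\omega$.*

*Proof.* Join two Kähler forms by the family $(\omega_0+|z|^2\omega_1)/(1+|z|^2)$, $z\in\mathbb P^1$. The Betti norm is constant, so (Q1) and (1) give
$$12\,dd^ct(D_J)=\int_{D_J}c_1(TD_J)\,e(TD_J).$$
Put $I_{J,j}=\int_{D_J}e(TD_{J\setminus j})$, a $(1,1)$-form on $\mathbb P^1$. The Poincaré–Lelong formula and the equation $dd^c\tilde e_{J,j}=e(TD_{J\setminus j})-e(TD_J)c_1(L_{J,j})$ give
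$$-12\,dd^c\theta_J=\sum_{j\in J}(a_j+1)I_{J,j}+\sum_{j\notin J}a_jI_{J\cup j,j}.$$
In the weighted sum, $I_{J,j}$ has coefficient $(a_j+1)w_J+a_jw_{J\setminus j}=0$. So $\tau$ is harmonic on $\mathbb P^1$, hence constant. The difference $\hat\tau-\tau$ is topological. ∎

For $c\in\mathbb C^*$, Gauss–Bonnet gives
$$\hat\tau(X,c\gamma)=\hat\tau(X,\gamma)-\frac{\log|c|^2}{12}\sum_Jw_J\chi(D_J).\tag{5}$$

For $r\ge1$ and rational numbers $a_1,\dots,a_r>-1$, put
$$\gamma_a=z_1^{a_1}\cdots z_r^{a_r}\,dz_1\cdots dz_r\quad\text{on }\mathbb P^r.$$
Its order at infinity is less than $-1$, so it defines a pair. Denote its strata by $Z_J$. The automorphism $z\mapsto2z$ multiplies $\gamma_a$ by a constant greater than one. Lemma 5 and (5) therefore force
$$\sum_Jw_J\chi(Z_J)=0.\tag{6}$$

Call a pair $(W,\gamma)$, with $W=\mathbb P(V)\to Y$, a *monomial $\mathbb P^r$-bundle* if:

* $\operatorname{div}\gamma$ is supported on hyperplane subbundles and on preimages of divisors of $Y$;
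* in suitable local trivializations of $V$, we have $\gamma=\zeta\wedge\gamma_a$, with $\zeta$ a local form on $Y$.

**Proposition 6.** *If $\hat\tau(\mathbb P^r,\gamma_a)=0$, then $\hat\tau$ vanishes on every monomial bundle with this fibre.*

*Proof.* After twisting by a line bundle, embed $V$ in a trivial bundle, and use the metrics $\omega_\varepsilon$. The strata of $W$ are projective bundles $W_{IJ}$ with fibre $Z_J$ over strata $Y_I$ of the base. Their weights are $w_Iw_J$.

Partition $Y$ into finitely many Borel sets, each relatively compact in one trivializing chart. Let $\omega_y$ be the Fubini–Study form of the fibre over $y$, read in its chart. We claim that
$$\hat\theta_{IJ}(W,\gamma,\omega_\varepsilon)=\chi(Z_J)\,C_I(\varepsilon)+\int_{y\in Y_I}\hat\theta_J(\mathbb P^r,\gamma_a,\omega_y)\,e(TY_I)+o(1),\tag{7}$$
with $C_I(\varepsilon)$ independent of $J$. We check the three terms of (4).

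* For the torsion term this is Lemma 3, since the $(Z_J,\omega_y)$ are all isometric.
* By (S), $e(TW_{IJ})\to e(TY_I)\,e(T_\pi)$, and uniformly
$$\log|\gamma_{IJ}|^2=c_I\log\varepsilon+\log|\zeta_I|^2_{\omega_Y}+\log|(\gamma_a)_J|^2_{\omega_y}+o(1)$$
for a constant $c_I$. The first summand integrates exactly to $\chi(Z_J)\chi(Y_I)c_I\log\varepsilon$. By Fubini, the second also contributes to $\chi(Z_J)C_I$, and the third to the integral in (7).
* By (S), the Bott–Chern class of an index $i\in I$ tends to $\tilde e_{I,i}\,e(T_\pi)$, which contributes to $\chi(Z_J)C_I$. That of an index $j\in J$ tends to $e(TY_I)$ times the class of the vertical sequence, which contributes to the integral.

Multiply (7) by $w_J$ and sum over $J$. The first term vanishes by (6). The integrand vanishes by Lemma 5 and the hypothesis. So $\hat\tau(W,\gamma)=o(1)$. It is independent of $\varepsilon$, so it is zero. ∎

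Let $(X,\gamma)$ be a pair, and let $Y\subset X$ be a connected submanifold of codimension $r\ge2$. Call the blow-up $X'\to X$ of $Y$ *admissible* if $Y$ has normal crossings with $\bigcup D_j$ and $a_j>-1$ whenever $Y\subset D_j$. The exceptional divisor has coefficient $A-1$, where
$$A=r+\sum_{D_j\supset Y}a_j>0.$$
So $(X',\gamma)$ is again a pair.

**Proposition 7.** *For an admissible blow-up of codimension $r$,*
$$\hat\tau(X',\gamma)-\hat\tau(X,\gamma)=\hat\tau(P',\gamma_0)-\hat\tau(P,\gamma_0),$$
*where $(P,\gamma_0)$ is a monomial $\mathbb P^r$-bundle and $(P',\gamma_0)$ is a monomial $\mathbb P^1$-bundle.*

*Proof.* Form the families $X_u$ and $X_u'$ of Lemma 4, with $X_0=P$ and $X_0'=P'$. Near a point of $Y$, choose coordinates $(x,y)$ with $Y=\{x=0\}$ and
$$\gamma=\phi(x,y)\,x^ay^b\,dx\,dy,$$
where $\phi$ is a unit. Away from $B$, the total space has coordinates $(z,y,u)$ with $x=uz$. The forms
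$$\gamma_u:=u^{-A}\gamma=\phi(uz,y)\,z^ay^b\,dz\,dy$$
extend to $u=0$, and $(P,\gamma_0)$ is a monomial $\mathbb P^r$-bundle over $Y$. The substitution $z=v\cdot(1,z')$ turns $z^adz$ into $v^{A-1}dv$ times a form in $z'$. So $(P',\gamma_0)$ is a monomial $\mathbb P^1$-bundle over $E$.

We claim that $\delta(u)=\hat\tau(X'_u,\gamma_u)-\hat\tau(X_u,\gamma_u)$ is continuous at $0$. The connected components of the strata are of three kinds.

* Those contained in $Y$ or $E$ form product families with smoothly varying data. Their terms are continuous.
* Those contained in $P\cap B$ occur only at $u=0$. They contribute equally to $P$ and $P'$.
* The others come in couples $(Z_u,Z'_u)$, which are the families of Lemma 4 for a component $Z$ of some $D_J$ and the centre $Y\cap Z$. The difference of their torsions is continuous by that lemma. The difference of their integrals in (4) is continuous by (C): away from $B$, the integrands have only logarithmic singularities along coordinate hyperplanes that do not move with $u$.

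This proves the claim. By (5), $\delta(u)=\delta(1)+c\log|u|$ for $u\ne0$ and some constant $c$. Continuity forces $c=0$ and $\delta(1)=\delta(0)$. ∎

## 5. Proof of the theorem

**Lemma 8.** *There are unique $\alpha,\beta$ such that $\hat\tau(\mathbb P^r,\gamma_a)=0$ for $r=1,2$ and all $a$.*

*Proof.* Use homogeneous coordinates $\xi_0,\dots,\xi_r$, and the Fubini–Study metric for which the $dz_i$ are orthonormal at the origin. Let $a_0$ be the order at infinity, so that $\sum_{j=0}^ra_j=-r-1$.

The normal sequences of linear subspaces split holomorphically and orthogonally, so $\tilde e_{J,j}=0$. In the chart $\xi_0=1$ we have $|dz_1\cdots dz_r|=|\xi|^{r+1}$, and $|dz_j|=|\xi|$ along $z_j=0$. By symmetry in the coordinates,
$$|(\gamma_a)_J|=\prod_{j\notin J}(|\xi_j|/|\xi|)^{a_j}.$$
Put $\hat t_m=\hat t(\mathbb P^m)$ and $\kappa_m=\frac1{12}\int_{\mathbb P^m}e(T\mathbb P^m)\log(|\xi_0|^2/|\xi|^2)$. A stratum of dimension $m$ then has $\hat\theta_J=\hat t_m-\kappa_m\sum_{j\notin J}a_j$, which is zero for $m=0$. Using $w_j(a_j+1)=-a_j$, we get
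$$\hat\tau(\mathbb P^1,\gamma_a)=\hat t_1+2\kappa_1,$$
$$\hat\tau(\mathbb P^2,\gamma_a)=(\hat t_2+3\kappa_2+3\kappa_1)+(\hat t_1+2\kappa_1)\sum_jw_j.$$
The values of $(\chi',\chi'')$ are $(2,0)$ on $\mathbb P^1$ and $(6,2)$ on $\mathbb P^2$. So exactly one choice of $\alpha,\beta$ makes both brackets vanish. ∎

Fix these constants. Explicitly,
$$\alpha=-\tfrac12\tau(\mathbb P^1,dz),\qquad\beta=\tfrac34\tau(\mathbb P^1,dz)-\tfrac12\tau(\mathbb P^2,dz_1dz_2),$$
so $\hat\tau$ is the invariant denoted $\tau_d^{\rm bir}$ in [FZ].

**Proposition 9.** *Admissible blow-ups preserve $\hat\tau$.*

*Proof.* Let $H(r)$ be the statement that $\hat\tau(\mathbb P^k,\gamma_a)=0$ for $1\le k\le r$ and all $a$. By Propositions 6 and 7, $H(r)$ implies invariance under admissible blow-ups of codimension at most $r$. Lemma 8 gives $H(2)$.

Assume $H(r)$ with $r\ge2$. In $(\mathbb P^{r+1},\gamma_a)$, blow up the line $z_2=\dots=z_{r+1}=0$. This is admissible of codimension $r$, so it preserves $\hat\tau$. The substitution $(z_2,\dots,z_{r+1})=v\cdot(1,z')$ shows that the result is a monomial $\mathbb P^2$-bundle over $\mathbb P^{r-1}$, with fibre coordinates $(z_1,v)$. Its invariant is zero by Proposition 6. This proves $H(r+1)$. ∎

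**Theorem 10.** *Let $(X_1,\gamma_1)$ and $(X_2,\gamma_2)$ be pairs with all coefficients greater than $-1$. If a birational map carries $\gamma_1$ to $\gamma_2$, then $\hat\tau(X_1,\gamma_1)=\hat\tau(X_2,\gamma_2)$.*

*Proof.* Choose a common dense Zariski open set $U$ on which the form $\gamma$ has no zeros or poles. By Hironaka's principalization, admissible blow-ups make both complements of $U$ into snc divisors.

By weak factorization [AKMW, Theorem 0.3.1], two smooth projective snc compactifications of $U$ are connected by blow-ups and blow-downs through such compactifications. The centres are smooth and have normal crossings with the boundary.

On an snc model, all coefficients exceed $-1$ exactly when $\int_U|\gamma\wedge\bar\gamma|<\infty$. This condition does not depend on the model. So every step is admissible, and Proposition 9 applies. ∎

**Proof of Theorem 1.** For a Calabi–Yau variety $X$ of dimension $n$, let $\gamma^d$ generate $\mathcal O(dK_X)$, normalized by $\int|\gamma\wedge\bar\gamma|=(2\pi)^n$. The definitions of [FZ] are as follows.

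* If $X$ is smooth, then $\tau(X)=\tau(X,\gamma)$. This differs from the logarithm of the invariant of [EFM] by a universal linear combination of Betti numbers.
* If $X$ has klt singularities and $\widetilde X$ is a log resolution, then
$$\tau(X)=\hat\tau(\widetilde X,\gamma)-\alpha\chi'_{\rm st}(X)-\beta\chi''_{\rm st}(X).\tag{8}$$
Here $\chi'_{\rm st}$ and $\chi''_{\rm st}$ are determined by $n$ and Batyrev's stringy Poincaré function. Theorem 10 shows that (8) does not depend on $\widetilde X$.

Let $X$ and $X'$ be as in Theorem 1, with normalized forms $\gamma,\gamma'$ and a common $d$. Take a common log resolution $\widetilde X$. Since the singularities are canonical, $\gamma^d$ and $\gamma'^d$ both generate the line $H^0(\widetilde X,K^d_{\widetilde X})$. They therefore differ by a scalar of modulus one, and we may assume $\gamma=\gamma'$.

In the smooth case, Theorem 10 gives $\hat\tau(X,\gamma)=\hat\tau(X',\gamma)$. The Betti numbers of $X$ and $X'$ agree [Ba1, Ba2], so $\tau(X)=\tau(X')$.

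In the singular case, the first terms of (8) agree by Theorem 10. The stringy Poincaré function can be computed on any log resolution from its discrepancy divisor alone [Ba2]. On $\widetilde X$ that divisor is $\operatorname{div}\gamma$ for both varieties, so the remaining terms agree too. ∎

Canonical singularities were used only to identify $\gamma$ with $\gamma'$. The same proof therefore gives $\tau(X)=\tau(X')$ for crepant birational klt Calabi–Yau varieties.
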